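\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}

\title{Every latin hypercube of order $5$ has a positive proportion
of transversals among its diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there is a constant $c>0$ such that every latin
$n$-dimensional cube of order $5$ has at least $c\cdot120^n$
transversals. Such a cube has only $120^{n-1}$ diagonals, so the bound
is optimal up to the value of $c$. For an arbitrary order $q$ we prove
a bound of the same form, with $q!$ in place of $120$, for all latin
hypercubes of large dimension that have no partly commutative retract
of a prescribed size.
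\end{abstract}

Keywords: transversal, latin hypercube, $n$-ary quasigroup, retract,
zero-sum diagonal.

MSC[2020] 05B15

\section{Introduction}

Let $Q=\{0,1,\dots,q-1\}$. A {\it latin $n$-cube} of order $q$ is an
array indexed by $Q^n$ and filled with symbols from $Q$ so that no
symbol is repeated in a line. A {\it diagonal} is a set of $q$ cells
that pairwise differ in every coordinate. A {\it transversal} is a
diagonal carrying $q$ different symbols. There are $(q!)^{n-1}$
diagonals, and this is the trivial upper bound on the number of
transversals.

Ryser's conjecture \cite{Ryser} of 1967 asserts that latin squares of
odd order have transversals. In 2011, Wanless \cite{Wan} conjectured
that a latin $n$-cube of order $q$ has a transversal whenever $q$ or
$n$ is odd. For $q\le4$ this is known from the work of Taranenko
\cite{T16,T18}; see \cite{PPTV} for an extension to polystochastic
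matrices of order $4$. In 2023, Perezhogin, Potapov and Vladimirov
\cite{PPV} proved the conjecture for $q=5$.

Less is known about the number of transversals when $q$ is fixed and
$n$ grows. For odd $n$, Taranenko \cite{T18} obtained the lower bounds
$8^{n-1}$ for all hypercubes of order $4$ and $(q\cdot q!)^{(n-1)/2}$
for completely reducible hypercubes of order $q$. In \cite{T18'} she
showed that the number of transversals in the iterates of a fixed
binary quasigroup $G$, when nonzero, is asymptotically
$c(G)(q!)^{n-1}$. In particular, $c(\Z_5)=24/125$.

In this paper we show that {\it all} latin $n$-cubes of order $5$ have
at least $c\cdot120^n$ transversals, where $c>0$ is an absolute
constant (Theorem~\ref{main}). This strengthens the existence theorem
of \cite{PPV} to the optimal order of magnitude. The proof uses the
computer classification from \cite{PPV} and needs no new computation.
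We do not try to optimize $c$.

For every order $q$ we prove that a latin hypercube of large dimension
either has a positive proportion of transversals among its diagonals
or contains a partly commutative retract (Theorem~\ref{general}). So
Wanless's conjecture holds, with the optimal count, for all hypercubes
of large dimension without such retracts. We do not settle the
conjecture completely for any new order. A remaining obstacle is
described at the end of Section~6.

Several of our tools have earlier relatives.
Proposition~\ref{thick} is a counting version of the way nonlinear
layers are moved apart in \cite{PPV}, and it is an inequality of
reverse hypercontractive type (cf.\ \cite{MOS}).
Proposition~\ref{tworows} is a stopping-time variant of the
correlation bounds for functions with small influences from
\cite{DMR,Mossel}. Lemma~\ref{popping} uses the idea of cycle popping
\cite{Wilson}.

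\section{Main Results}

We identify a latin $n$-cube with the graph $M\subset Q^d$, $d=n+1$,
of its $n$-ary quasigroup. This set meets every line of $Q^d$ exactly
once. We call such a set a {\it code of length} $d$. If $T$ is a set
of coordinates and $y$ assigns values to all other coordinates, then
we obtain a code $M_y\subset Q^T$, called a {\it retract} of $M$ on
$T$. Retracts with exactly one fixed coordinate are the {\it layers}
in the direction of that coordinate.

An {\it ordered diagonal} of $Q^m$ is a $q\times m$ array whose columns
are permutations of $Q$. We denote its rows by superscripts, as in
$x^1,\dots,x^q$. A {\it random diagonal} is a uniformly random ordered
diagonal. Let $p(M)$ be the probability that all rows of a random
diagonal of $Q^d$ lie in $M$. Then the latin $n$-cube has exactly
$p(M)(q!)^n$ transversals.

Codes $M_1,\dots,M_q$ of equal length are {\it compatible} if some
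ordered diagonal satisfies $x^i\in M_i$ for all $i$. In the language
of \cite{PPV}, the layer-latin hypercube with these layers has a
transversal. Choosing first the columns outside $T$, we get
\begin{equation}\label{basic}
\Prob\bigl(M_{y^1},\dots,M_{y^q}\text{ are compatible}\bigr)
\le (q!)^{|T|}\,p(M),
\end{equation}
where $y^1,\dots,y^q$ is a random diagonal on the coordinates outside
$T$.

From now until the end of Section~5, $q=5$ and $Q=\Z_5$. A code is
{\it linear} if it is given by an equation $\sum_t\sigma_t(x_t)=b$,
where the {\it labelings} $\sigma_t$ are permutations of $\Z_5$. For
length at least $3$, the labelings are unique up to additive constants
and a common nonzero factor (Lemma~\ref{unique}). Linear codes
{\it agree} on a set of coordinates if their equations can be chosen
with the same labelings on this set. They are {\it parallel} if they
agree on all coordinates. A code is {\it sublinear} if all its
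retracts of length $3$ are linear.

\begin{proposition}[\cite{PPV}]\label{known}\quad

$(1)$ Every code $M$ of length at least $3$ has $p(M)>0$.

$(2)$ If five codes of length $3$ are not compatible, then at most one
of them is nonlinear, and some three of them are linear and parallel.

$(3)$ A code of length $4$ cannot have exactly one nonlinear layer in
a given direction.
\end{proposition}

Items (1) and (3) are Theorem~2 and Corollary~1(2) of \cite{PPV}.
Item (2) consists of Theorem~1 of \cite{PPV} and a property of the
list in Appendix~1 there: each of the $123$ classes is represented by
a cube with at least three layers of the form $x_0=x_1+x_2+i$.

The following facts are proved in Section~3.

\begin{proposition}\label{algebra}\quad

$(1)$ If a code of length $4$ is sublinear but not linear, then no two
of its layers in the same direction are parallel.

$(2)$ If all retracts of length $4$ of a code of length at least $4$
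are linear, then the code is linear.

$(3)$ If several linear codes of length at least $4$ are such that any
two agree outside one coordinate, then all of them agree outside one
common coordinate.

$(4)$ If a code of length $5$ has three linear layers in one
direction, then all five layers in this direction are linear.

$(5)$ If five linear codes of length at least $5^5$ are not
compatible, then they agree outside one coordinate.
\end{proposition}

Let $\mu$ be the uniform probability measure on $Q^m$. A set
$U\subset Q^m$ is {\it $r$-thick} if every line that meets $U$
contains at least $r$ points of $U$. The {\it influence} of coordinate
$t$ on a function on $Q^m$ is the proportion of lines in direction $t$
on which the function is not constant. For a random diagonal, $\F_t$
denotes the $\sigma$-algebra generated by its first $t$ columns. The
next two propositions are proved in Section~4.

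\begin{proposition}\label{thick}
There is a constant $K$ such that for $r\in\{2,3\}$, every $m$ and
every $r$-thick set $U\subset Q^m$, a random diagonal satisfies
$\Prob(x^1,\dots,x^r\in U)\ge\mu(U)^K$.
\end{proposition}

\begin{proposition}\label{tworows}
Let $x,x'$ be two rows of a random diagonal of $Q^m$. Let
$A,B\subset Q^m$ be sets whose indicators have all influences at most
$\eta$. Put $\alpha_t=\Prob(x\in A\mid\F_t)$ and
$\beta_t=\Prob(x'\in B\mid\F_t)$. Then for every stopping time
$\tau\le m$ and every event $G\in\F_\tau$,
$$\Prob(G,\ x\in A,\ x'\in B)\ge
\E\bigl(1_G\,\alpha_\tau^2\beta_\tau^2\bigr)-8\eta^{1/4}.$$
In particular,
$\Prob(x\in A,\ x'\in B)\ge\mu(A)^2\mu(B)^2-8\eta^{1/4}$.
\end{proposition}

In Section~5 we use Proposition~\ref{tworows} to count diagonals with
zero sum.

\begin{theorem}\label{zerosum}
There are constants $\gamma,C>0$ with the following property. Let
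$f(y_0,y_1,\dots,y_m)$ be a quasigroup on $\Z_5$, and suppose that
each of the coordinates $1,\dots,m$ has influence at most $\eta$ on
$f-y_1-\dots-y_m$. Then a random diagonal of $Q^{m+1}$ satisfies
$$\Prob\Bigl(\sum_i f(y^i)=0\Bigr)\ge\gamma^4-C\eta^{1/4}.$$
\end{theorem}

To prove the main theorem we study a hypothetical sequence of codes
$M$ with $p(M)\to0$. By Proposition~\ref{known}(1) we have
$p(M)\ge120^{-d}$, so the lengths $d$ tend to infinity. ``Almost all''
means all but a proportion $o(1)$. Every $o(1)$ below is uniform over
the choice of the coordinates involved.

\begin{proposition}\label{almost}
Let $p(M)\to0$ and fix $\ell\ge3$. For every set $T$ of $\ell$
coordinates, almost all retracts of $M$ on $T$ are linear.
\end{proposition}

\begin{proof}
Let $U$ be the set of $y$ for which the retract $M_y$ on $T$ is
nonlinear.

Case $\ell=3$. By Proposition~\ref{known}(3), $U$ is $2$-thick. If two
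rows of a diagonal lie in $U$, then the five retracts are compatible
by Proposition~\ref{known}(2). Hence
$\mu(U)^K\le120^3p(M)=o(1)$ by Proposition~\ref{thick} and
\eqref{basic}.

Case $\ell=4$. By Proposition~\ref{algebra}(4), $U$ is $3$-thick. So
$y^1,y^2,y^3\in U$ with probability at least $\mu(U)^K$. By the
previous case, all five retracts $M_{y^i}$ are sublinear with
probability $1-o(1)$. We claim that they are compatible if both events
occur. By \eqref{basic} this gives $\mu(U)=o(1)$.

Fix a direction in $T$. The five layers of $M_{y^i}$ in this direction
are all parallel if $M_{y^i}$ is linear. Otherwise they are pairwise
nonparallel, by Proposition~\ref{algebra}(1). Take a random
permutation $\pi$ and select layer $\pi(i)$ of $M_{y^i}$ for each $i$.
The layers selected from two nonlinear codes are parallel with
probability at most $5/20$. For one linear and one nonlinear code the
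probability is at most $1/5$. At most two of the five codes are
linear, so the expected number of parallel pairs is at most
$$\max\Bigl\{\tfrac{10}4,\ \tfrac64+\tfrac45,\
\tfrac34+\tfrac65+1\Bigr\}<3.$$
Thus for some $\pi$ no three selected layers are parallel. These
layers are compatible by Proposition~\ref{known}(2), and the claim
follows.

Case $\ell\ge5$. A retract on $T$ has a bounded number of retracts of
length $4$. Apply the previous case and Proposition~\ref{algebra}(2).
\end{proof}

\begin{proposition}\label{regular}
Let $p(M)\to0$. After permuting the symbols in each coordinate and
suitably numbering the coordinates by $0,1,\dots,n$, the following
holds. For every $t\ge2$, the sum $x_1+x_t$ is constant on almost all
retracts of $M$ on $\{1,t\}$.
\end{proposition}

\begin{proof}
Let $W$ be a set of $5^5$ coordinates. Define the {\it type} of $y$ to
be the parallel class of the retract $M_y$ on $W$ if it is linear, and
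a special symbol otherwise. The number of types is bounded. The type
is constant along a line in direction $u$ if the corresponding retract
on $W\cup\{u\}$ is linear. So by Proposition~\ref{almost} all
influences on the type are $o(1)$. By \eqref{basic} and
Propositions~\ref{almost} and \ref{algebra}(5), with probability
$1-o(1)$ the codes $M_{y^1}$ and $M_{y^2}$ are linear and agree
outside one coordinate.

Let $\eta>0$, $\eta=o(1)$, bound both the influences and the
probability of failure of the last event. Call a type {\it popular} if
its measure is at least $\eta^{1/20}$. By Proposition~\ref{tworows},
$y^1$ and $y^2$ have any two prescribed popular types with probability
at least $\eta^{1/5}-8\eta^{1/4}>\eta$. Therefore popular types are
linear, and any two of them agree outside one coordinate.
Proposition~\ref{algebra}(3) now gives:
\begin{itemize}
\item[$(*)$] almost all retracts on $W$ are linear and agree outside
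one common coordinate, which we call exceptional for $W$.
\end{itemize}

Apply $(*)$ to one set $W$ and call three of its nonexceptional
coordinates $1,2,3$. Permute the symbols so that almost all retracts
on $\{1,2,3\}$ have the form $x_1+x_2+x_3=b$.

Now let $t,u$ be any two other coordinates. Apply $(*)$ to a set
$W\supset\{1,2,3,t,u\}$. Almost all retracts on $W$ can be written
with identity labelings at $1,2,3$. At least two of these three
coordinates are nonexceptional, so this normalization fixes the common
factor. Hence the labelings at each nonexceptional coordinate are the
same, up to constants, for almost all retracts. One of $t,u$ is
nonexceptional, say $t$, with labeling $\sigma_t$. Then
$x_1+\sigma_t(x_t)$ is constant on almost all retracts on $\{1,t\}$.

The error bound is the same for all pairs $t,u$. So at most one
coordinate has no such labeling. Give it the number $0$ (if there is
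none, use any coordinate other than $1,2,3$), and make the other
labelings identities.
\end{proof}

\begin{theorem}\label{main}
There is a constant $c>0$ such that for every $n\ge2$, every latin
$n$-cube of order $5$ has at least $c\cdot120^n$ transversals.
\end{theorem}

\begin{proof}
Otherwise there is a sequence of codes with $p(M)\to0$. Normalize them
as in Proposition~\ref{regular}. For $y=(x_0,x_3,\dots,x_n)$ let $M_y$
be the retract on $\{1,2\}$, and define $f(y)$ by
$(-f(y),0)\in M_y$. Then $f$ is a quasigroup. For $t\ge3$, the
function $f-x_3-\dots-x_n$ is constant on a line in direction $t$
exactly when $x_1+x_t$ is constant on the corresponding retract on
$\{1,t\}$ with $x_2=0$. So the influences of the coordinates
$3,\dots,n$ on this function are $o(1)$. By Theorem~\ref{zerosum},
$\sum_if(y^i)=0$ with probability at least $\gamma^4-o(1)$.

For almost all $y$, the code $M_y$ is given by $x_1+x_2=-f(y)$. A
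theorem of M.~Hall \cite{Hall} states that every sequence of $q$
elements with zero sum in an abelian group of order $q$ is the
termwise difference of two enumerations of the group. So the codes
$x_1+x_2=b_i$ are compatible whenever $\sum_ib_i=0$. Now
\eqref{basic} gives $120^2p(M)\ge\gamma^4-o(1)$, a contradiction.
\end{proof}

\section{Linear layers}

We use the Cauchy--Davenport inequality
$|X+Y|\ge\min\{5,|X|+|Y|-1\}$ for nonempty $X,Y\subset\Z_5$, and two
simple observations.

(A) If five elements of $\Z_5$ have zero sum, then they are all equal
or take at least three values. Indeed, two values $a\ne b$ with
multiplicities $r$ and $5-r$ give the sum $r(a-b)\ne0$.

(B) If a function on a code is constant on every retract on $\{1,t\}$
for every $t\ne1$, then it is constant. Indeed, the coordinates
$t\ne1$ parametrize the code, and the function depends on none of
them.

\begin{lemma}\label{unique}
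If $\sigma_1(x_1)+\sigma_2(x_2)$ is constant on each of two different
sets $x_1+x_2=b$ and $x_1+x_2=b'$, then $\sigma_1$ and $\sigma_2$ are
affine with equal slopes. Consequently, the labelings of a linear code
of length at least $3$ are unique up to additive constants and a
common factor.
\end{lemma}

\begin{proof}
Subtracting the two identities, we see that
$\sigma_2(x+b-b')-\sigma_2(x)$ is constant. So $\sigma_2$ is affine,
and then $\sigma_1$ is affine with the same slope. For the second
statement, make one system of labelings the identity and apply the
first statement to each pair of coordinates.
\end{proof}

\begin{lemma}\label{disjoint}
Two disjoint linear codes of length $4$ agree outside one coordinate.
\end{lemma}

\begin{proof}
Let the equations be $\sum\sigma_t(x_t)=0$ and $\sum\sigma'_t(x_t)=0$.
Put
$\Gamma_t=\{(\sigma_t(a),\sigma'_t(a)):a\in Q\}\subset\Z_5^2$. Then
$0\notin\Gamma_1+\dots+\Gamma_4$. We must show that three of the sets
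$\Gamma_t$ are parallel affine lines.

We claim that $|\Gamma+\Gamma'|\ge13$ for any two graphs
$\Gamma,\Gamma'$ of permutations that are not parallel lines. By (A),
a linear functional is constant on such a graph or takes at least
three values on it. So if one of the graphs is a line, then
$\Gamma+\Gamma'$ contains three parallel lines, that is, $15$ points.

Suppose that neither graph is a line. The ten pairs of points of
$\Gamma'$ determine at most four slopes. So two pairs with the same
slope intersect, and $\Gamma'$ contains a collinear triple $S$. Let
$\psi\ne0$ be a functional constant on $S$, and let $v\ge3$ be the
number of its values on $\Gamma$. A fibre of $\psi$ with $r\ge1$
points of $\Gamma$ has $r\le3$, and it yields a fibre with at least
$r+2$ points of $\Gamma+S$. The remaining $5-v$ fibres also meet
$\Gamma+\Gamma'$, because $\psi(\Gamma)+\psi(\Gamma')=\Z_5$. Hence
$|\Gamma+\Gamma'|\ge(5+2v)+(5-v)\ge13$.

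If no three of the $\Gamma_t$ are parallel lines, then they can be
split into two pairs to which the claim applies. The sum of two
$13$-element subsets of $\Z_5^2$ is the whole group, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{algebra}]
(1) Suppose that two layers in direction $4$ are parallel. We may
assume that they are $x_1+x_2+x_3=b$ and $x_1+x_2+x_3=b'$. Every
retract on $\{1,2,4\}$ is linear and has two layers of the form
$x_1+x_2=\mathrm{const}$. By Lemma~\ref{unique}, all its layers in
direction $4$ have this form. So $x_1+x_2$ is constant on every
retract on $\{1,2\}$. In the same way, $x_1+x_3$ is constant on every
retract on $\{1,3\}$. By (B), $x_1+x_2+x_3$ is constant on each layer
in direction $4$. Thus the code is linear.

(2) Fix $t\ge3$. Two retracts on $\{1,2,t\}$ whose fixed values differ
in one coordinate are layers of a linear code, so they are parallel.
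Hence all retracts on $\{1,2,t\}$ have the same labelings
$\sigma_1^t,\sigma_2^t,\sigma_t$. The retracts on $\{1,2\}$ are
precisely the level sets of $\sigma_1^t+\sigma_2^t$. By
Lemma~\ref{unique} we can choose $\sigma_1^t=\sigma_1$ and
$\sigma_2^t=\sigma_2$ independently of $t$. By (B),
$\sum_t\sigma_t(x_t)$ is constant on the code.

(3) Fix one code $M_0$. Write every other code so that it has the
labelings of $M_0$ outside one coordinate. Suppose that the labeling
of $M_1$ at $t$ and the labeling of $M_2$ at $u\ne t$ differ from
those of $M_0$ by nonconstant functions. For some $\lambda$, the
labelings of $M_2$ are $\lambda$ times those of $M_1$, up to
constants, on all coordinates but one. One of these coordinates lies
outside $\{t,u\}$, which forces $\lambda=1$. Another is $t$ or $u$,
which is then impossible.

(4) The three layers are pairwise disjoint. By Lemma~\ref{disjoint}
and item (3), we may assume that they have the form
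$x_2+x_3+x_4=\pi_j(x_1)$, $j=1,2,3$. Fix $x_1$. The other two layers
then partition a set $x_2+x_3+x_4\in\{b,b+h\}$, $h\ne0$, into two
codes. If a point $z$ with sum $b$ lies in the first code, then
$z+he_t$ lies in the second, and $z+he_t-he_u$ lies in the first
again. Here $e_t$ is the $t$th unit vector. These steps connect all
points with sum $b$, so the two codes are the two level sets. Thus
both remaining layers have the form $x_2+x_3+x_4=\pi(x_1)$.

(5) Let the codes be $\sum_t\sigma_{it}(x_t)=0$, $i=1,\dots,5$. Let
$P_t\subset\Z_5^5$ be the set of vectors $(\sigma_{it}(\pi(i)))_i$,
where $\pi$ runs over all permutations. By assumption, $S=\sum_tP_t$
does not contain $0$. The sizes of the partial sums cannot increase
$5^5$ times. So for some $t$ a partial sum, and hence $S$, is
invariant under the subspace $H$ spanned by $P_t-P_t$. This subspace
is proper.

Let $\lambda\ne0$ be orthogonal to $H$. Exchanging two values of $\pi$
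shows that $\lambda_i\sigma_{it}-\lambda_j\sigma_{jt}$ is constant for
all $i,j$. Hence all $\lambda_i$ are nonzero, $\lambda$ is unique up
to a factor, and $H=\lambda^\perp$. Rescale the equations so that
$\lambda=(1,\dots,1)$. Since $S$ is a union of cosets of $H$, we have
$0\notin\sum_u\lambda\cdot P_u$.

Suppose that $\delta=\sigma_{iu}-\sigma_{ju}$ is nonconstant for some
$i,j,u$. By (A) it takes at least three values, so the differences
$\delta(a)-\delta(b)$ cover $\Z_5$. Each of them is a difference of
two elements of $\lambda\cdot P_u$. Therefore
$|\lambda\cdot P_u|\ge3$. Two such coordinates $u$ would give
$\sum_u\lambda\cdot P_u=\Z_5$, so there is at most one.
\end{proof}

\section{Counting diagonals. Preliminaries}

Logarithms are natural. We write $D(\nu)$ for the relative entropy of
a distribution $\nu$ with respect to the uniform distribution on its
ground set. We use the chain rule, Pinsker's inequality, and the fact
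that relative entropy is at most the $\chi^2$-divergence.

\begin{proof}[Proof of Proposition~\ref{thick}]
We first show that there is a constant $K_0$ with the following
property. If $\nu_1,\dots,\nu_r$ are distributions on $Q$ with all
values at most $1/r$, then they are the marginals of a distribution
$\nu$ on $r$-tuples of distinct elements such that
\begin{equation}\label{couple}
D(\nu)\le K_0\sum_iD(\nu_i).
\end{equation}
The matrix with rows $\nu_i$ has column sums at most $1$, so it
extends to a doubly stochastic matrix. By Birkhoff's theorem some
$\nu$ with these marginals exists. It has $D(\nu)\le\log60$, which
suffices when $\sum_iD(\nu_i)$ exceeds a fixed small constant.

In the remaining case write $\nu_i=(1+h_i)/5$, where the functions
$h_i$ are small and have mean zero. The linear system
$g_i-\frac14\sum_{j\ne i}g_j=h_i$ is nonsingular for $r\le3$. Its
solution consists of small functions with mean zero. Then
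$1+\sum_ig_i(a_i)$ is the density of a distribution $\nu$ on tuples
$(a_1,\dots,a_r)$ of distinct elements, and its marginals are the
$\nu_i$. Moreover,
$D(\nu)=O(\sum\|h_i\|_2^2)=O(\sum D(\nu_i))$. This proves
\eqref{couple}.

Let $U\ne\emptyset$. We generate $r$ rows column by column. At each
step let $\nu_i$ be the law of the next coordinate of a uniform point
of $U$, given that its earlier coordinates are those of row $i$. Since
$U$ is $r$-thick, all values of $\nu_i$ are at most $1/r$. Choose the
next column according to $\nu$ from \eqref{couple}.

Each resulting row is uniform on $U$. By the chain rule, the joint law
of the rows has relative entropy at most $K_0r\log(1/\mu(U))$ with
respect to the law of $r$ rows of a random diagonal. It is supported
on the event that all $r$ rows lie in $U$. So this event has
probability at least $\mu(U)^{K_0r}$.
\end{proof}

Let $T_\rho$ be the operator on functions on $Q^m$ that acts in each
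coordinate by $f\mapsto\rho f+(1-\rho)\E f$. The general
hypercontractivity theorem \cite[Chapter 10]{OD}, for a product of
spaces whose atoms have probability $1/5$, gives
$\|T_\rho f\|_2\le\|f\|_{4/3}$ for $0\le\rho\le3^{-1/2}5^{-1/4}$. This
range contains $1/4$. For two rows $x,x'$ of a random diagonal we have
$\E f(x)g(x')=\langle T_{-1/4}f,g\rangle$. Also
$\|T_{-1/4}f\|_2=\|T_{1/4}f\|_2$. Therefore
\begin{equation}\label{hyper}
\E f(x)g(x')\le\|f\|_{4/3}\|g\|_2 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{tworows}]
Put $a_t=\E(\alpha_t-\alpha_{t-1})^2$ and
$b_t=\E(\beta_t-\beta_{t-1})^2$. The increment
$\alpha_t-\alpha_{t-1}$ is a conditional expectation of the difference
between $1_A$ and its average along direction $t$. Hence $a_t\le\eta$,
and likewise $b_t\le\eta$. By orthogonality of increments,
$\sum_t(a_t+b_t)\le1/2$.

Condition on $\F_{t-1}$. Then $\alpha_t=\alpha+\xi(x_t)$ and
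$\beta_t=\beta+\zeta(x'_t)$, where $\alpha=\alpha_{t-1}$,
$\beta=\beta_{t-1}$, and $\xi,\zeta$ have mean zero. Let $v,w\le1$ be
their variances. For functions $f,g$ on $Q$ we have
$$\E f(x_t)g(x'_t)=\E f\,\E g-\tfrac14\operatorname{Cov}(f,g).$$
Since $\xi^2\le5v$, the function $(\alpha+\xi)^2$ has mean
$\alpha^2+v$ and standard deviation at most $2\alpha\sqrt v+5v$. The
analogous statement holds for $(\beta+\zeta)^2$. So
$\Phi_t=\alpha_t^2\beta_t^2$ satisfies
\begin{align*}
\E(\Phi_t\mid\F_{t-1})
&\ge(\alpha^2+v)(\beta^2+w)
-\tfrac14(2\alpha\sqrt v+5v)(2\beta\sqrt w+5w)\\
&\ge\Phi_{t-1}-R_t,\qquad R_t=6(v\sqrt w+w\sqrt v).
\end{align*}
Here we used $\alpha^2w+\beta^2v\ge\alpha\beta\sqrt{vw}$.

The variance $v$ is a function of $x$ with mean $a_t$, and $w$ is a
function of $x'$ with mean $b_t$. By \eqref{hyper},
$\E v\sqrt w\le a_t^{3/4}b_t^{1/2}\le(a_t+b_t)^{5/4}$, and the same
bound holds for $\E w\sqrt v$. Thus
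$$\sum_t\E R_t\le12(2\eta)^{1/4}\sum_t(a_t+b_t)\le8\eta^{1/4}.$$
Since $G\cap\{\tau<t\}\in\F_{t-1}$, summing over $t$ gives
$\E1_G(\Phi_m-\Phi_\tau)\ge-8\eta^{1/4}$. Finally, $\Phi_m$ is the
indicator of the event $\{x\in A,\ x'\in B\}$.
\end{proof}

\section{Counting diagonals. Zero sums}

We first show that a quasigroup on $\Z_5$ cannot be close to the sum
of its arguments without being equal to it.

\begin{lemma}\label{gap}
There is a constant $\gamma>0$ with the following property. If
$\Delta:\Z_5^m\to\Z_5$ is nonconstant and $\Delta(y)+y_1+\dots+y_m$ is
a quasigroup, then at least three level sets of $\Delta$ have measure
at least $\gamma$.
\end{lemma}

\begin{proof}
Adding a constant, assume that $0$ is a most frequent value of
$\Delta$. Put $U=\{y:\Delta(y)\ne0\}$, so that $0<\mu(U)\le4/5$. The
map $y\mapsto y+\Delta(y)e_t$ permutes each line in direction $t$ and
fixes the points outside $U$. Hence it permutes $U$.

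Let $y$ be uniform on $U$ and let $Z=\Delta(y)$. Condition on
$y_1,\dots,y_{t-1}$. Then $y_t+Z$ and $y_t$ have the same law $\nu$.
Let $I$ be the mutual information of $y_t$ and $Z$ under this
conditioning. For a nontrivial character $\chi$ of $\Z_5$, Pinsker's
inequality gives
$$|\E\chi(y_t)|\cdot|1-\E\chi(Z)|
=|\E\chi(y_t)\chi(Z)-\E\chi(y_t)\,\E\chi(Z)|\le\sqrt{2I}.$$
Since $Z\ne0$, we have $|1-\E\chi(Z)|\ge1-\cos(2\pi/5)>2/3$.
Consequently,
$$D(\nu)\le\sum_{\chi\ne1}|\E\chi(y_t)|^2\le18I.$$
Average over the conditioning and sum over $t$. By the chain rules,
$$\log\frac1{\mu(U)}\le18H(Z),$$
where $H$ denotes entropy.

As $H(Z)\le\log4$, we get $\mu(U)\ge4^{-18}$. As $\mu(U)\le4/5$, we
get $H(Z)\ge\frac1{18}\log\frac54$. So two values of $Z$ have
probabilities bounded below by an absolute positive constant. Together
with $0$ they are the required three values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zerosum}]
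Condition on column $0$, and index the rows by $i\in\Z_5$ so that row
$i$ has the entry $i$ in this column. For $y\in Q^m$ put
$\Delta_i(y)=f(i,y)-y_1-\dots-y_m$. All influences on $\Delta_i$ are
at most $5\eta$. The elements of $\Z_5$ sum to zero. So
$\sum_i\Delta_i(y)=0$ for every $y$, and the event of interest is
$\sum_i\Delta_i(y^i)=0$ for a random diagonal of $Q^m$. If at most one
$\Delta_i$ is nonconstant, then all are constant and the event is
certain. Assume that at least two are nonconstant.

We reveal the columns one at a time. Let $\tau_i$ be the least $t\ge0$
such that $\Delta_i$ becomes constant when its first $t$ arguments are
fixed to $y^i_1,\dots,y^i_t$. For $t<\tau_i$, Lemma~\ref{gap} applies
to the restricted function. So, given $\F_t$, the variable
$\Delta_i(y^i)$ takes at least three values with probability at least
$\gamma$ each.

For $t\ge1$ let $\delta_{it}=\Prob(\tau_i=t)$. If $\tau_i=t$, then one
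of the five martingales $\Prob(\Delta_i(y^i)=a\mid\F_s)$ jumps at time
$t$ from at most $1-2\gamma$ to $1$. Each of their increments has mean
square at most $5\eta$, as in the proof of Proposition~\ref{tworows}.
Hence $4\gamma^2\delta_{it}\le25\eta$. The event $\tau_i=t$ depends
only on row $i$, and $\sum_t\delta_{it}\le1$. By \eqref{hyper}, for
$i\ne j$,
$$\Prob(\tau_i=\tau_j\ge1)
\le\sum_t(\delta_{it}+\delta_{jt})^{5/4}=O(\eta^{1/4}).$$

Let $\tau$ be the least $t\ge0$ such that at most two of the $\tau_i$
exceed $t$. By the last estimate, with probability $1-O(\eta^{1/4})$
exactly two of them, $\tau_i$ and $\tau_j$, exceed $\tau$. In that
case the other three summands of $\sum_l\Delta_l(y^l)$ are known at
time $\tau$. Call their sum $s$. The sum of two $3$-element subsets of
$\Z_5$ is $\Z_5$. So there are $a,b$ with $a+b+s=0$ such that
$$\Prob(\Delta_i(y^i)=a\mid\F_\tau)\ge\gamma,\qquad
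\Prob(\Delta_j(y^j)=b\mid\F_\tau)\ge\gamma.$$

Choose $(i,j,a,b)$ by a fixed rule. This splits an event of
probability $1-O(\eta^{1/4})$ into at most $250$ events
$G\in\F_\tau$. Apply Proposition~\ref{tworows} to each of them, with
$A=\Delta_i^{-1}(a)$ and $B=\Delta_j^{-1}(b)$. Adding the results, we
get $\Prob(\sum_l\Delta_l(y^l)=0)\ge\gamma^4-O(\eta^{1/4})$.
\end{proof}

\section{Latin hypercubes of arbitrary order}

Now let $q\ge2$ be arbitrary. A $k$-ary quasigroup $g$ is {\it partly
commutative} if there is a set $P$, $\emptyset\ne P\subsetneq Q$, such
that the condition $g(z_1,\dots,z_k)\in P$ does not depend on the
order of the arguments. A code of length $k+1$ is partly commutative
if the quasigroup expressing its last coordinate through the others is
partly commutative.

\begin{lemma}\label{popping}
For each $i\in Q$ let $w_i$ be a word over $Q\setminus\{i\}$. Suppose
that every $a\in Q$ occurs in these words exactly $|w_a|$ times in
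total. Then there are permutations $\pi_1,\dots,\pi_s$ of $Q$, with
$s\le\sum_i|w_i|$, such that for every $i$ deleting the letters $i$
from $\pi_1(i)\dots\pi_s(i)$ gives $w_i$.
\end{lemma}

\begin{proof}
From every $i$ with $w_i$ nonempty, draw an arc to the first letter
$a$ of $w_i$. By assumption $w_a$ is also nonempty. So there is a
cycle unless all words are empty. Let $\pi_1$ be this cycle, with all
other points fixed. Delete the first letters of the words on the
cycle. The assumption is preserved, and we continue by induction.
\end{proof}

\begin{theorem}\label{general}
For all $q,k\ge2$ there is $N=N(q,k)$ such that every latin $n$-cube
of order $q$ with $n\ge N$ has at least $(q!)^{n-N}$ transversals or
has a partly commutative retract of length $k+1$.
\end{theorem}

\begin{proof}
By \eqref{basic} with $|T|=N$, it suffices to prove the following. Any
codes $M_0,\dots,M_{q-1}$ of length $N$ without partly commutative
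retracts of length $k+1$ are compatible.

Put $R=q(k+1)$ and $L=q(R+k+1)$. For $\ell\le L$, colour each $\ell$-set
of coordinates by a set of pairs $(i,w)$ with
$w\in(Q\setminus\{i\})^\ell$. We include $(i,w)$ if the point equal to
$w$ on this $\ell$-set and to $i$ elsewhere lies in $M_i$. By Ramsey's
theorem, for large $N$ there is a set $J$ of $qL$ coordinates that is
homogeneous for all $\ell\le L$.

Let $w$ be a word over $Q$ of length at most $L$. Write it, in order,
on some coordinates of $J$, and put $i$ in all other coordinates. We
say that $i$ {\it accepts} $w$ if the resulting point lies in $M_i$.
This depends neither on the chosen coordinates nor on the letters $i$
in $w$. Let $v_i(w)\in\Z^Q$ be the sum of $e_a-e_i$ over all letters
$a$ of $w$.

It is enough to find words $w_i$, each accepted by its $i$, with
$\sum_iv_i(w_i)=0$. Indeed, after deleting the letters $i$ from each
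$w_i$, Lemma~\ref{popping} gives at most $qL$ columns. We place them
in $J$ and take all other columns to be the identity permutation.

Let $S_0$ be the set of vectors $v_0(w)$ of all words accepted by $0$.
For $i\ge1$ let $K_i$ be the set of $z\in Q^{k+1}$ such that $i$
accepts the word $0^Rz$, where $0^R$ consists of $R$ zeros. Then $K_i$
is a retract of $M_i$. Put
$$S_i=\{v_i(0^Rz):z\in K_i\},\qquad
P_j(x)=\{a\in Q: x+e_a-e_0\in S_0+\dots+S_j\}.$$
We prove by induction on $j$ that
\begin{equation}\label{growth}
|P_j(x)|\ge j+1\quad\text{whenever}\quad
-x\in S_{j+1}+\dots+S_{q-1}.
\end{equation}

Let $j=0$. For $a\ne0$ we have $x_a\ge R-(q-1)(k+1)\ge0$. Also
$\sum_{a\ne0}x_a=-x_0\le(q-1)(R+k+1)<L$. So $x=v_0(w)$ for a word $w$
of length less than $L$. Since $M_0$ is a code, $0$ accepts $wa$ for
some $a\in Q$. Then $a\in P_0(x)$.

Let $1\le j\le q-1$. For every $s\in S_j$, the set $P_{j-1}(x-s)$ is
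contained in $P=P_j(x)$ and has at least $j$ elements. If
\eqref{growth} fails, then all these sets equal $P$, and
$\emptyset\ne P\ne Q$. The code $K_j$ is not partly commutative. So it
contains words $ua$ and $u'a'$ such that $u'$ is a rearrangement of
$u$, $a\in P$ and $a'\notin P$. The corresponding vectors
$s,s'\in S_j$ satisfy $s-e_a=s'-e_{a'}$. Hence $a\in P_{j-1}(x-s)$ if
and only if $a'\in P_{j-1}(x-s')$, a contradiction.

For $j=q-1$ and $x=0$, \eqref{growth} gives $0\in P_{q-1}(0)$. This
means that $0\in S_0+\dots+S_{q-1}$, as required.
\end{proof}

Theorem~\ref{general} has no parity condition, and it may be applied
after any permutation of the symbols in each coordinate. Some
exception is necessary, because the iterated group $\Z_q$ has no
transversals when $q$ and $n$ are even \cite{Wan}. Hypercubes without
partly commutative retracts exist in all dimensions. For example, take
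the code $x_0x_1\cdots x_n=1$ over a nonabelian simple group and
$k=4$. Invariance under exchanging the two middle arguments of a
retract would make $P$ a union of cosets of the commutator subgroup,
which is the whole group.

Finally, let $q$ be odd and let $g$ be a latin cube over $\Z_q$. For
any $n\ge4$, the hypercube $g(x_1,x_2,x_3)+x_4+\dots+x_n$ can have a
transversal only if $g$ has a diagonal with zero sum. So a proof of
Wanless's conjecture, even for large $n$ only, must show that every
such $g$ has a diagonal with zero sum. We do not know how to prove
this for general $q$.

\end{document}
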